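\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\title{The domains of the Kechris-Solecki-Todor\v cevi\'c dichotomy in infinite dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pt}{\medskip\noindent$\bullet$\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\maketitle

\noindent{\bf Abstract.} Lecomte proved that an analytic digraph of dimension $\omega$ has no countable Borel coloring exactly when it receives a continuous homomorphism from the restriction of a certain digraph $\bA$ to a dense $G_\delta$ subset of the Baire space. We determine how far this domain can be enlarged. We characterize the unions of connected components of $\bA$ on which a continuous homomorphism always exists, and the Borel subdigraphs of $\bA$ on which a Borel homomorphism always exists. The criterion is the solvability of a hat problem, and it provides domains containing all the increasing sequences. We also prove that the Borel criterion fails for $\bA$ itself. This gives a negative answer to Lecomte's question, and the proof shows that his Baire-measurable dichotomy is false under the axiom of determinacy.

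\section{Introduction.}

We follow [K] for descriptive set theory, and we work in ZFC unless stated otherwise. Our subject is the obstruction to countable Borel colorings in dimension $\omega$.

\head{Notation.} Let $A\subseteq X^\omega$. The elements of $A$ are its \underline{edges}, and the terms $e(i)$ of an edge $e$ are its \underline{vertices}. We call $A$ a \underline{digraph} if no edge is constant. A \underline{countable coloring} of $[X,A]$ is a map from $X$ into $\omega$ which is constant on no edge. A \underline{homomorphism} from $[X,A]$ into $[X',A']$ is a map $u:X\to X'$ such that $u\circ e\in A'$ for each $e\in A$. We write $[X,A]\preceq[X',A']$ if there is one, and we use $\preceq_c$ or $\preceq_B$ if it can be chosen continuous or Borel. If $Z\subseteq X$, then $[Z,A]$ stands for $[Z,A\cap Z^\omega]$.

\pt If $\alpha\in\omega^\omega$, then $\alpha_{\geq n}:=(\alpha(n+k))_{k\in\omega}$ and $\alpha_{>n}:=\alpha_{\geq n+1}$. A subset of $\omega^\omega$ is \underline{invariant} if it is closed under changing finitely many coordinates. We denote by $m^n$ the set of sequences of length $n$ whose terms are less than $m$.

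\pt As in [L], list $\omega^{<\omega}$ as $(\psi(n))_{n\in\omega}$, in the increasing order of the codes $2^{s(0)+1}3^{s(1)+1}\cdots$, and put $s_n:=\psi(n)0^{n-|\psi(n)|}$. Each finite sequence is extended by some $s_n$. Moreover,
$$s_n\in n^n.$$
Indeed, if $\psi(n)(k)=i$, then $\emptyset$ and the sequences $(\psi(n)|k)l$, for $l<i$, are listed before $\psi(n)$. We put
$$\bA:=\{(s_ni\gamma)_{i\in\omega}\mid n\in\omega,\ \gamma\in\omega^\omega\},\qquad
\bG:=\{\alpha\in\omega^\omega\mid\exists^\infty n\ \ s_n0\subseteq\alpha\}.$$

The following is Theorem 1.6 in [L].

\begin{thm} (Lecomte) Let $X$ be a Polish space and $A\subseteq X^\omega$ be analytic. Then exactly one of the following holds:

(a) $[X,A]$ has a countable Borel coloring.

(b) $[\bG,\bA]\preceq_c[X,A]$.
\end{thm}

In the two-dimensional theorem of [K-S-T], and in its extension to a finite dimension $d$, the homomorphism is defined on all of $d^\omega$. Lecomte showed that $\bG$ cannot be replaced with $\omega^\omega$ in Theorem 1.1. Using the axiom of choice, he showed that it can if the homomorphism is only required to be Baire-measurable ([L], Theorem 1.7). He asked whether $[\omega^\omega,\bA]\preceq_B[\bG,\bA]$, which would give a Borel homomorphism on the whole space. As far as we know, this question has remained open.

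Miller [Mi] gave a classical proof of Theorem 1.1, in which the domain is
$$\bH_g:=\{\alpha\in\omega^\omega\mid\exists^\infty n\ \ \alpha|n\in g(n)^n\}$$
for an arbitrary strictly increasing $g\in\omega^\omega$ (see also [K-W], Section 4.2). These are the largest domains that we know of in the literature. We write $\bH$ for $\bH_g$ when $g$ is the identity, so that $\bG\subseteq\bH$.

The goal of this paper is to identify the possible domains. They are described by a hat problem, in which the player $j$ sees only the numbers $\alpha(k)$ with $k>j$, and has to estimate $\alpha(j)$.

\begin{defi} An \underline{estimator} is a sequence $p=(p_j)_{j\in\omega}$ of maps $p_j:\omega^\omega\to\omega$ such that $p_j(\alpha)\geq j$ and $p_j(\alpha)$ depends only on $\alpha_{>j}$. It is continuous, Borel, or continuous on $Z$, if each $p_j$ is Borel, continuous, or has a continuous restriction to $Z$, according to the case. An integer $m$ is \underline{safe} for $\alpha$ if there is no $j$ with
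$$p_j(\alpha)<m\leq\alpha(j).$$
We denote by $\bG_p$ the set of $\alpha\in\omega^\omega$ for which infinitely many integers are safe.
\end{defi}

If $\alpha_{\geq k}=\beta_{\geq k}$ and $m$ exceeds the terms of $\alpha|k$ and $\beta|k$, then $m$ is safe for $\alpha$ exactly when it is safe for $\beta$. So $\bG_p$ is invariant. Only the integers $j<m$ matter for the safety of $m$. So $\bG_p$ contains $\bH$, is Borel if $p$ is Borel, and is $G_\delta$ if $p$ is continuous. Note that $\bG_p=\bH$ if $p_j(\alpha)=j$. Our extension of Theorem 1.1 is the following.

\begin{thm} Let $p$ be a continuous (resp., Borel) estimator, $X$ be a Polish space, and $A\subseteq X^\omega$ be analytic. Then exactly one of the following holds:

(a) $[X,A]$ has a countable Borel coloring.

(b) $[\bG_p,\bA]\preceq_c[X,A]$ (resp., $[\bG_p,\bA]\preceq_B[X,A]$).
\end{thm}

For example, take $p_j(\alpha):=\max(g(j),\alpha(j+1))$. If $\alpha|n\in g(n)^n$, then $g(n)$ is safe for $\alpha$, so that $\bH_g\subseteq\bG_p$. If $\alpha$ is increasing, then every integer is safe for $\alpha$. As $\bH_h$ omits the increasing sequence $(h(n+1))_{n\in\omega}$, the set $\bG_p$ is contained in no $\bH_h$.

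In fact, estimators account for all the invariant domains. We say that $[Z,D]$ is \underline{continuously admissible} if $[Z,D]\preceq_c[X,A]$ whenever $X$ is Polish and $A\subseteq X^\omega$ is an analytic set with no countable Borel coloring. By Theorem 1.1, this is equivalent to $[Z,D]\preceq_c[\bG,\bA]$. We define \underline{Borel admissibility} in the same way, with $\preceq_B$.

\begin{thm} Let $Z\subseteq\omega^\omega$ be invariant.

(a) $[Z,\bA]$ is continuously admissible if and only if $Z\subseteq\bG_p$ for some estimator $p$ which is continuous on $Z$.

(b) If $Z$ is Borel, then $[Z,\bA]$ is Borel admissible if and only if $Z\subseteq\bG_p$ for some Borel estimator $p$.
\end{thm}

In the Borel case, we can drop the invariance and treat arbitrary Borel subdigraphs of $\bA$.

\head{Notation.} We put $e_j(\alpha):=(s_ji\alpha_{>j})_{i\in\omega}\in\bA$. Let $D\subseteq\bA$. We say that $j$ is \underline{$D$-visible} from $\alpha$ if $e_j(\alpha)\in D$ and $\alpha$ is in the same $D$-connected component as the vertices of $e_j(\alpha)$. Given an estimator $p$, we say that $m$ is \underline{$D$-safe} for $\alpha$ if no $j$ which is $D$-visible from $\alpha$ satisfies $p_j(\alpha)<m\leq\alpha(j)$.

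\begin{thm} Let $D\subseteq\bA$ be Borel. Then $[\omega^\omega,D]$ is Borel admissible if and only if there is a Borel estimator for which each $\alpha\in\omega^\omega$ has infinitely many $D$-safe integers.
\end{thm}

Finally, we prove that no Borel estimator succeeds everywhere. This answers Lecomte's question.

\begin{thm} (a) $[\omega^\omega,\bA]\not\preceq_B[\bG,\bA]$.

(b) (ZF+DC+AD) $[\omega^\omega,\bA]\not\preceq[\bG,\bA]$.
\end{thm}

Recall that $[\bG,\bA]$ has no countable Borel coloring, by a Baire category argument ([L], Lemma 2.1). So ``Baire-measurable'' cannot be replaced with ``Borel'' in Theorem 1.7 of [L], and that theorem is false under determinacy.

The idea of defeating a homomorphism by putting large values at some free coordinates comes from the proof of Theorem 3 in [L], where continuity is essential. We replace continuity with the determinacy of a variant of the Banach-Mazur game. The combination of several winning strategies is also the basis of Marks' method in Borel combinatorics [Ma], with different games. For hat problems in general, see [H-T].

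\section{Homomorphisms give estimators.}

\head{Notation.} The \underline{level} of the edge $(s_ni\gamma)_{i\in\omega}$ is $n$. It is the only coordinate at which its vertices differ. A \underline{step} is a triple $(e,a,b)\in\bA\times\omega^2$. It goes from $e(a)$ to $e(b)$ along $e$, its \underline{entry} is $a$, and its \underline{exit} is $b$. So a step of level $n$ gives the value $b$ to the coordinate $n$, and changes nothing else.

A \underline{walk} is a finite sequence of steps, each starting where the previous one ends. A \underline{path} is a walk with no step of the form $(e,a,a)$ and no two consecutive steps along the same edge. Any walk can be \underline{reduced} to a path with the same ends, by deleting the steps $(e,a,a)$ and replacing consecutive steps $(e,a,b),(e,b,c)$ with $(e,a,c)$.

The \underline{incidence graph} of a digraph is the bipartite graph joining each edge to its vertices. The next lemma is a form of Lemma 5.3 in [L].

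\begin{lem} The incidence graph of $\bA$ is acyclic. In particular, a path is determined by its ends, and does not visit a point twice.
\end{lem}

\noindent{\bf Proof.} A cycle would give a nonempty path from a point to itself. Take a shortest such path, and let $n$ be the largest level of its steps. The points visited agree beyond $n$, so only one edge $e$ of level $n$ occurs. The steps along $e$ are exactly those which change the coordinate $n$, so there are at least two of them. The part of the path between two successive such steps is nonempty, and it starts and ends at the same vertex of $e$. This contradicts minimality. The last assertion holds since paths correspond to walks without backtracking in the incidence graph.\qed

\begin{lem} Let $n\leq m$, $t\in m^n$ and $\alpha\in\omega^\omega$. There is a path from $\alpha$ to $t\alpha_{\geq n}$. It has fewer than $2^n$ steps, all of level less than $n$, and

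(a) each exit is less than $m$,

(b) each step whose entry is at least $m$ has the form $(e_j(\alpha),\alpha(j),b)$, for some $j<n$.
\end{lem}

\noindent{\bf Proof.} These properties are preserved by reduction, so it is enough to find a walk having them. We argue by induction on $n$, the empty walk being suitable for $n=0$. Let $n+1\leq m$ and $t\in m^{n+1}$. As $s_n\in m^n$, the induction assumption gives a walk from $\alpha$ to $s_n\alpha_{\geq n}$. We add the step $(e_n(\alpha),\alpha(n),t(n))$, which ends at $\beta:=s_nt(n)\alpha_{>n}$. We then add the walk from $\beta$ to $(t|n)\beta_{\geq n}=t\alpha_{>n}$ given by the induction assumption. The entries in this last part are less than $m$, since $\beta|n\in m^n$. There are at most $2(2^n-1)+1$ steps in all.\qed

Thus the invariant sets are the unions of connected components of $\bA$. If $Z$ is invariant and $D=\bA\cap Z^\omega$, then every $j$ is $D$-visible from the points of $Z$, and none is $D$-visible from the other points. In general, by reduction, $j$ is $D$-visible from $\alpha$ exactly when $D$ contains $e_j(\alpha)$ and the edges of the path from $\alpha$ to $s_j\alpha_{\geq j}$.

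\begin{lem} Let $Z\subseteq\omega^\omega$, $D\subseteq\bA\cap Z^\omega$, and $u$ be a homomorphism from $[Z,D]$ into $[\bG,\bA]$. Let $l_j(\alpha)$ be the level of $u\circ e_j(\alpha)$ if $e_j(\alpha)\in D$, and $0$ otherwise. Then $p_j(\alpha):=\max(j,l_j(\alpha))$ defines an estimator, for which each $\alpha\in Z$ has infinitely many $D$-safe integers.
\end{lem}

\noindent{\bf Proof.} As $e_j(\alpha)$ depends only on $\alpha_{>j}$, $p$ is an estimator. Let $\alpha\in Z$. There are infinitely many $m$ with $s_m\subseteq u(\alpha)$, and we check that they are $D$-safe. Otherwise, some $D$-visible $j$ satisfies $p_j(\alpha)<m\leq\alpha(j)$.

Put $\beta:=s_j\alpha_{\geq j}$ and $l:=l_j(\alpha)$. The path from $\alpha$ to $\beta$ has its edges in $D$, and its exits are less than $j$ by Lemma 2.2. Its image by $u$ is a walk from $u(\alpha)$ to $u(\beta)$ with the same exits. So each coordinate of $u(\beta)$ is less than $j$ or equal to the corresponding coordinate of $u(\alpha)$. Now $\beta$ is the vertex number $\alpha(j)$ of $e_j(\alpha)$, so that $u(\beta)(l)=\alpha(j)\geq m>j$. Thus $u(\alpha)(l)\geq m$. As $l<m$, this contradicts the fact that $s_m\in m^m$.\qed

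If $e_j(\alpha)\in D$, then $l_j(\alpha)$ is the first coordinate at which $u(s_j0\alpha_{>j})$ and $u(s_j1\alpha_{>j})$ differ. So $p$ is Borel if $Z$, $D$ and $u$ are Borel. It is continuous on $Z$ if $Z$ is invariant, $D=\bA\cap Z^\omega$ and $u$ is continuous. This proves the ``only if'' parts of Theorems 1.4 and 1.5.

\section{The Borel extension to the whole space does not work.}

Theorem 1.6 will follow from Lemma 2.3 and a diagonalization principle.

\begin{thm} Let $f_j:\omega^\omega\to\omega$ be Borel, for $j\in\omega$. Then there are $\alpha\in\omega^\omega$ and $j_0<j_1<\cdots$ such that, for each $r\in\omega$,
$$\alpha(j_r)=f_{j_{r+1}}(\alpha_{>j_{r+1}}).$$
In ZF+DC+AD, this holds for arbitrary maps $f_j$.
\end{thm}

\head{Notation.} We associate a game $\Gamma(S)$ with $S\subseteq\omega^\omega$. Players I and II write alternately on a tape whose cells are indexed by $\omega$, Player I starting. A move has two parts.

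\smallskip
- The player fills with integers all the cells that he left blank in his previous move, if any.

- He then appends a nonempty finite word on the alphabet $\omega\cup\{*\}$, where $*$ is a blank.
\smallskip

\noindent At the end the tape contains some $\alpha\in\omega^\omega$, and Player I wins if $\alpha\in S$. There are countably many possible moves, and $\alpha$ depends continuously on the run. So $\Gamma(S)$ is determined if $S$ is Borel, by Martin's theorem (see 20.5 in [K]). It is determined for every $S$ under AD.

\pt We will let infinitely many writers $Q,P_0,P_1,\dots$ share one tape. Each of them moves as above, filling his own blanks and then appending a nonempty word. In the round $r\in\omega$, they move in the order
$$Q,\ P_r,\ P_{r-1},\ \dots,\ P_0.$$
Let $k\leq r$. Between the moves of $P_k$ in the rounds $r$ and $r+1$, the writers
$$P_{k-1},\ \dots,\ P_0,\ Q,\ P_{r+1},\ \dots,\ P_{k+1}$$
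move exactly once each, and this list contains all the other writers who have already started. Together, they fill all the blanks on the tape which do not belong to $P_k$. They also append a nonempty word, whose blanks are still there when $P_k$ moves again. This is a legal move for a single opponent of $P_k$. So $P_k$ can use a strategy in either of the following ways.

\smallskip
(A) He can follow a strategy for Player II, regarding the content of the tape just before his first move as the first move of Player I.

\smallskip
(B) He can follow a strategy for Player I, ignoring forever the cells used before his first move.

\begin{lem} Let $f:\omega^\omega\to\omega$ be Borel. Then there is $n\in\omega$ such that Player I has a winning strategy in $\Gamma(f^{-1}(\{n\}))$.
\end{lem}

\noindent{\bf Proof.} Otherwise, Player II has a winning strategy $\tau_k$ in $\Gamma(f^{-1}(\{k\}))$, for each $k$. Let $P_k$ follow $\tau_k$ as in (A), and let $Q$ always append $0$. The resulting $\alpha$ satisfies $f(\alpha)\neq k$ for each $k$, which is absurd.\qed

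\noindent{\bf Proof of Theorem 3.1.} For each $j$, Lemma 3.2 gives $n_j$ and a winning strategy $\sigma_j$ for Player I in $\Gamma(f_j^{-1}(\{n_j\}))$. We describe the round $r$. Let $j_r$ be the first unused cell when this round begins.

\smallskip
- If $r>0$, then $Q$ fills the cell $j_{r-1}$ with $n_{j_r}$. In any case, he appends a single blank, in the cell $j_r$.

- The new writer $P_r$ starts to follow $\sigma_{j_r}$ on the cells beyond $j_r$, as in (B). The writers $P_k$ with $k<r$ go on with their strategies.
\smallskip

\noindent Let $\alpha$ be the result. As $\sigma_{j_r}$ is winning, $f_{j_r}(\alpha_{>j_r})=n_{j_r}$ for each $r$. Moreover, $\alpha(j_r)=n_{j_{r+1}}$, as desired. The Borel assumption was used only for determinacy, and we made only countably many choices. This gives the last assertion.\qed

\noindent{\bf Proof of Theorem 1.6.} Let $p$ be a Borel estimator. We apply Theorem 3.1 to $f_j(\gamma):=p_j(0^{j+1}\gamma)$, and we put $m_r:=p_{j_r}(\alpha)$. Then $\alpha(j_r)=m_{r+1}$, and $m_r\geq j_r$ tends to infinity. If $m>m_0$, then there is $r$ with $m_r<m\leq m_{r+1}$, so that $m$ is not safe for $\alpha$. Thus $\bG_p\neq\omega^\omega$, and (a) follows from Lemma 2.3. Under AD, the same argument applies to every estimator. As Section 2 does not use the axiom of choice, (b) follows.\qed

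\section{A digraph on an inverse limit of free groups.}

We now turn to the construction of homomorphisms. They will factor through the following digraph.

\head{Notation.} Let $F_m$ be the free group on the generators $g_{l,i}$, for $1\leq l\leq m$ and $i\in\omega$. Let $\pi_m:F_{m+1}\to F_m$ be the morphism which sends each $g_{m+1,i}$ to $1$ and fixes the other generators. We put
$$\bF:=\Big\{y\in\prod_{m\in\omega}F_m\ \Big|\ \forall m\ \ \pi_m(y_{m+1})=y_m\Big\}.$$
This is a Polish group, the $F_m$'s being discrete. We view $g_{l,i}$ as the element of $\bF$ whose coordinate $m$ is $g_{l,i}$ if $m\geq l$, and $1$ otherwise. We put
$$\bB:=\{(g_{l,i}z)_{i\in\omega}\mid l\geq1,\ z\in\bF\},\qquad B_m:=\{(g_{l,i}z)_{i\in\omega}\mid 1\leq l\leq m,\ z\in F_m\}.$$
Let $K_m\subseteq F_m$ be the finite set of products of at most $2^m$ factors of the form $g_{l,a}g_{l,b}^{-1}$, with $1\leq l\leq m$ and $a,b<m$. Finally,
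$$\bY:=\{y\in\bF\mid\exists^\infty m\ \ y_m\in K_m\}.$$

\begin{lem} The edges of $B_m$ are injective, and the incidence graph of $B_m$ is acyclic.
\end{lem}

\noindent{\bf Proof.} The first assertion is clear. Suppose that $x_0,e_1,x_1,\dots,e_k,x_k=x_0$ is a cycle. Write $e_r=(g_{l_r,i}z_r)_{i\in\omega}$, $x_{r-1}=e_r(a_r)$ and $x_r=e_r(b_r)$. Then
$$1=x_0x_k^{-1}=g_{l_1,a_1}g_{l_1,b_1}^{-1}\cdots g_{l_k,a_k}g_{l_k,b_k}^{-1}.$$
We have $a_r\neq b_r$ since $x_{r-1}\neq x_r$. We also have $(l_r,b_r)\neq(l_{r+1},a_{r+1})$, since otherwise $z_r=z_{r+1}$ and $e_r=e_{r+1}$. So this nonempty word is reduced, which is absurd.\qed

\begin{thm} $[\bY,\bB]\preceq_c[\bG,\bA]$.
\end{thm}

\noindent{\bf Proof.} By Lemma 5.2 in [L], there is a nonempty invariant set $G\subseteq\omega^\omega$ such that, for each $\beta\in G$ and each $i\in\omega$, there are infinitely many $n$ with $s_ni\subseteq\beta$.

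\pt We construct homomorphisms $\phi_m$ from $[F_m,B_m]$ into $[G,\bA]$, and integers $N_0<N_1<\cdots$, satisfying the following conditions:

\smallskip
(1) $\phi_{m+1}(x)|N_m=\phi_m(\pi_m(x))|N_m$ for each $x\in F_{m+1}$,

(2) if $x\in K_m$, then $s_n0\subseteq\phi_m(x)$ for some $n$ with $m\leq n<N_m$,

(3) if $e\in B_m$ and $e(0)\in K_m$, then the level of $\phi_m\circ e$ is less than $N_m$.

\pt Assume that this is done. By (1), there is a continuous map $u:\bF\to\omega^\omega$ such that $u(y)|N_m=\phi_m(y_m)|N_m$ for each $m$. By (2), $u[\bY]\subseteq\bG$.

Let $e=(g_{l,i}z)_{i\in\omega}$ be in $\bB\cap\bY^\omega$. For $k\geq l$, the sequence $e^k:=(\phi_k(e(i)_k))_{i\in\omega}$ is in $\bA$. Choose $m\geq l$ with $e(0)_m\in K_m$. By (3), the level $n$ of $e^m$ is less than $N_m$. By (1), $s_ni\subseteq e^k(i)$ for each $i$ and each $k\geq m$, so that $e^k$ also has level $n$. The set of edges of level $n$ is closed, and $(e^k)$ tends to $u\circ e$. Thus $u\circ e\in\bA$.

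\pt It remains to do the construction. Once $\phi_m$ is defined, (2) and (3) hold for any large enough $N_m$, since they concern finitely many points and edges. We choose $\phi_0(1)\in G$ arbitrarily.

Assume that $\phi_m$ and $N_m$ are given, and put $\theta(x):=\phi_m(\pi_m(x))|N_m$ for $x\in F_{m+1}$. If $e\in B_{m+1}$, then $\pi_m\circ e$ is constant or in $B_m$. So one of the following holds:

\smallskip
(i) $\theta\circ e$ is constant,

(ii) $\theta\circ e=(s_nit)_{i\in\omega}$ for some $n<N_m$ and some finite sequence $t$.
\smallskip

\noindent We choose a root $x\in F_{m+1}$ in each connected component of $B_{m+1}$, and we set $\phi_{m+1}(x):=\phi_m(\pi_m(x))$. We go on by induction on the distance to the root. By Lemma 4.1, each edge $e$ has a unique vertex $e(a)$ closest to the root, and each point other than the root occurs exactly once as one of the remaining vertices of an edge.

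Suppose that $\beta:=\phi_{m+1}(e(a))$ is defined, belongs to $G$ and extends $\theta(e(a))$. In case (i), we choose $n\geq N_m$ with $s_na\subseteq\beta$. In case (ii), we use the integer $n$ given there, which also satisfies $s_na\subseteq\beta$. We set
$$\phi_{m+1}(e(i)):=s_ni\beta_{>n}.$$
These points are in $G$, they form an edge of $\bA$, and $\phi_{m+1}(e(i))$ extends $\theta(e(i))$ in both cases.\qed

\head{Notation.} Let $Z$ be invariant and $p$ be an estimator. A \underline{labeling} of $Z$ above $p$ is a map $\lambda:\bA\cap Z^\omega\to\omega$ such that
$$\lambda(e_j(\alpha))>p_j(\alpha)\quad\mbox{for all }\alpha\in Z\mbox{ and }j\in\omega.$$
In particular, the label of an edge exceeds its level. The \underline{weight} of a step $(e,a,b)$ in $Z$ is $g_{\lambda(e),a}g_{\lambda(e),b}^{-1}\in\bF$. Note that its coordinate $m$ is $1$ if $\lambda(e)>m$. The weight $w(R)$ of a walk $R$ is the product of the weights of its steps, from left to right. Reduction does not change the weight. So, by Lemma 2.1, the weight of a walk from $\alpha$ to $\beta$ depends only on $\alpha$ and $\beta$. We denote it by $\rho(\alpha,\beta)$, and we have $\rho(\alpha,\beta)\rho(\beta,\gamma)=\rho(\alpha,\gamma)$.

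\medskip
The next lemma is the place where safety is used.

\begin{lem} Let $\lambda$ be a labeling of $Z$ above $p$, $D\subseteq\bA$, $\alpha\in Z$, $n\leq m$ and $t\in m^n$. Let $R$ be an initial segment of the path from $\alpha$ to $t\alpha_{\geq n}$ whose edges are in $D$. If $m$ is $D$-safe for $\alpha$, then $w(R)_m\in K_m$.
\end{lem}

\noindent{\bf Proof.} By Lemma 2.2, $R$ has fewer than $2^m$ steps, and its exits are less than $m$. So it is enough to see that any step of $R$ whose entry is at least $m$ has a label greater than $m$. Such a step has the form $(e_j(\alpha),\alpha(j),b)$. As the edges of $R$ are in $D$, $j$ is $D$-visible from $\alpha$. As $m\leq\alpha(j)$ and $m$ is $D$-safe, we get $m\leq p_j(\alpha)<\lambda(e_j(\alpha))$.\qed

\section{The proof in the continuous case.}

\noindent{\bf Proof of Theorem 1.4.(a).} One implication was proved in Section 2. Conversely, assume that $Z\subseteq\bG_p$ and that $p$ is continuous on $Z$. By Theorem 4.2, it is enough to show that $[Z,\bA]\preceq_c[\bY,\bB]$.

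\pt For $\alpha\in Z$, let $\lambda(e_j(\alpha))$ be the least $l>j$ such that $p_j(\beta)<l$ for each $\beta\in Z$ agreeing with $\alpha$ on the interval $(j,l)$. This condition depends only on $j$ and $\alpha_{>j}$, and thus only on the edge.

Such an $l$ exists. Indeed, choose $l>p_j(\alpha)$ such that $p_j$ is constant on the set of points of $Z$ extending $\alpha|l$. If $\beta\in Z$ agrees with $\alpha$ on $(j,l)$, then $(\alpha|(j+1))\beta_{>j}$ is such a point, by invariance. So $p_j(\beta)=p_j(\alpha)<l$.

Thus $\lambda$ is a labeling of $Z$ above $p$. By definition, if $\alpha,\beta\in Z$ and $\alpha|m=\beta|m$, then the labels of $e_j(\alpha)$ and $e_j(\beta)$ are equal, or are both greater than $m$.

\pt Let $m\leq n$, $t\in\omega^n$, and $\alpha,\beta\in Z$ with $\alpha|n=\beta|n$. Then
$$\rho(\alpha,t\alpha_{\geq n})_m=\rho(\beta,t\beta_{\geq n})_m.\eqno(*)$$
Indeed, the path from $\alpha$ to $t\alpha_{\geq n}$ has levels less than $n$. If we replace the common tail $\alpha_{\geq n}$ of its vertices with $\beta_{\geq n}$, then we get the path from $\beta$ to $t\beta_{\geq n}$. Corresponding steps have the same entry and the same exit, and their labels are equal or both greater than $m$.

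\pt We put $c_n(\alpha):=\rho(\alpha,0^n\alpha_{\geq n})$. Let $n\geq m$, $x:=0^n\alpha_{\geq n}$ and $x':=0^{n+1}\alpha_{>n}$. Then $c_{n+1}(\alpha)=c_n(\alpha)\rho(x,x')$, and
$$\rho(x,x')=\rho(x,s_nx_{\geq n})\cdot g_{l,\alpha(n)}g_{l,0}^{-1}\cdot\rho(x',s_nx'_{\geq n})^{-1},$$
where $l:=\lambda(e_n(\alpha))>n$. At the coordinate $m$, the middle factor is trivial, and the two others cancel by $(*)$. So $c_{n+1}(\alpha)_m=c_n(\alpha)_m$. Thus $(c_n(\alpha))_{n\in\omega}$ tends to some $c(\alpha)\in\bF$, and
$$c(\alpha)_m=\rho(\alpha,0^m\alpha_{\geq m})_m.$$
By $(*)$, this depends only on $\alpha|m$, so that $c$ is continuous. By Lemma 4.3 applied to $D:=\bA$, we have $c(\alpha)_m\in K_m$ whenever $m\geq1$ is safe for $\alpha$. So $c[Z]\subseteq\bY$.

\pt Let $e\in\bA\cap Z^\omega$ have label $l$. If $n$ exceeds the level of $e$, then
$$c_n(e(i))=\rho(e(i),e(0))\,c_n(e(0))=g_{l,i}g_{l,0}^{-1}c_n(e(0)).$$
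In the limit we get $c(e(i))=g_{l,i}z$, where $z:=g_{l,0}^{-1}c(e(0))$. So $c\circ e\in\bB$.\qed

\section{The proof in the Borel case.}

The previous argument depends on $(*)$, which is not available for Borel estimators. We use instead the fact that, outside $\bH$, the paths from $\alpha$ to $s_n\alpha_{\geq n}$ converge to an infinite path.

\begin{defi} An integer $n$ is a \underline{cut} of $\alpha\in\omega^\omega$ if, for each $k>n$, there is $j$ with $n\leq j<k$ and $\alpha(j)\geq k$.
\end{defi}

Whether $n$ is a cut of $\alpha$ depends only on $n$ and $\alpha_{\geq n}$.

\begin{lem} (a) If $s_k\subseteq\alpha$, then $\alpha$ has no cut less than $k$.

(b) If $\alpha\notin\bH$, then $\alpha$ has infinitely many cuts.

(c) Let $k$ be a cut of $\beta$, and $C:=\{t\beta_{\geq k}\mid t\in\omega^k\}$. If a step has exactly one end in $C$, then this end is $s_k\beta_{\geq k}$.
\end{lem}

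\noindent{\bf Proof.} (a) This holds since $s_k\in k^k$.

\smallskip\noindent (b) There is $k_0\geq1$ such that $\max_{j<k}\alpha(j)\geq k$ for each $k\geq k_0$. In particular, $\alpha$ is unbounded. So there are infinitely many $n\geq k_0$ with $\alpha(n)\geq\max_{j<n}\alpha(j)$. For such an $n$ and $k>n$, we have $\max_{n\leq j<k}\alpha(j)=\max_{j<k}\alpha(j)\geq k$.

\smallskip\noindent (c) The step has a level $k'\geq k$, and its end in $C$ extends $s_{k'}$. As $k$ is a cut of this end, $k'=k$ by (a).\qed

\noindent{\bf Proof of Theorem 1.5.} One implication was proved in Section 2. Conversely, let $p$ be a Borel estimator as in the statement. By Theorem 1.4.(a), $[\bH,\bA]\preceq_c[\bG,\bA]$. The set $Z:=\omega^\omega\setminus\bH$ is Borel and invariant, so each edge lies in $\bH$ or in $Z$. By Theorem 4.2, it is enough to show that $[Z,D]\preceq_B[\bY,\bB]$.

\pt For $\alpha\in Z$, let $\nu(e_j(\alpha))$ be the least cut of $\alpha$ greater than $j$. It depends only on the edge. The formula
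$$\lambda(e_j(\alpha)):=\max\big(p_j(\alpha)+1,\ \nu(e_j(\alpha))\big)$$
defines a Borel labeling of $Z$ above $p$. Let $R_n(\alpha)$ be the path from $\alpha$ to $s_n\alpha_{\geq n}$. Let $c_n(\alpha)$ be the weight of the longest initial segment of $R_n(\alpha)$ whose edges are in $D$. If $\alpha|n$ is fixed, then $R_n(\alpha)$ has a fixed length and its steps depend continuously on $\alpha$. So $c_n:Z\to\bF$ is Borel.

\head{Claim.} {\it Let $\alpha\in Z$ and $n\leq m<n'$. Assume that $n$ is the largest cut of $\alpha$ which is at most $m$. Then $R_{n'}(\alpha)$ consists of $R_n(\alpha)$, followed by steps whose labels are greater than $m$.}

\medskip
Indeed, put $x:=s_n\alpha_{\geq n}$ and $x':=s_{n'}\alpha_{\geq n'}$. By Lemma 6.2.(a), $x'$ has no cut which is at most $m$. So $R_{n'}(\alpha)$ leaves $\{t\alpha_{\geq n}\mid t\in\omega^n\}$, and it visits $x$ by Lemma 6.2.(c). Thus it consists of $R_n(\alpha)$, followed by the path $R$ from $x$ to $x'$.

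Suppose that $R$ has a step along an edge $e$ with $k:=\nu(e)\leq m$. Put $\beta:=e(0)$, $C:=\{t\beta_{\geq k}\mid t\in\omega^k\}$ and $y:=s_k\beta_{\geq k}$. Note that $k$ is a cut of each point of $C$, so that $x'\notin C$. If $x\in C$, then $k\geq n$ by Lemma 6.2.(a). In this case $k$ is a cut of $\alpha$, so that $k=n$ and $x=y$. Thus neither end of $R$ is in $C\setminus\{y\}$.

On the other hand, the level of $e$ is less than $k$. So the step along $e$ has two distinct ends in $C$, and $R$ visits $C\setminus\{y\}$. By Lemma 6.2.(c), $R$ visits $y$ both before and after that. This contradicts Lemma 2.1. As $\lambda\geq\nu$, the claim is proved.

\pt With the notation of the claim, $c_{n'}(\alpha)_m=c_n(\alpha)_m$ for each $n'>m$. This applies to each $m$ from the first cut of $\alpha$ on, and these coordinates determine the earlier ones. So $(c_n)_{n\in\omega}$ converges pointwise to a Borel map $c:Z\to\bF$. If moreover $m$ is $D$-safe for $\alpha$, then $c(\alpha)_m=c_n(\alpha)_m\in K_m$, by Lemma 4.3 applied to $t:=s_n$. So $c[Z]\subseteq\bY$.

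\pt Let $e\in D\cap Z^\omega$ have label $l$, and let $n$ exceed the level of $e$. The paths $R_n(e(i))$ all end at the same point. Choose $b$ such that $R_n(e(b))$ is shortest among them. Then $R_n(e(b))$ does not begin with a step along $e$. So, for $i\neq b$, the path $R_n(e(i))$ is $(e,i,b)$ followed by $R_n(e(b))$. As $e\in D$, we get
$$c_n(e(i))=g_{l,i}g_{l,b}^{-1}c_n(e(b))$$
for each $i\in\omega$. Thus $g_{l,i}^{-1}c_n(e(i))$ does not depend on $i$. The same is true of the limit $g_{l,i}^{-1}c(e(i))$, so that $c\circ e\in\bB$.\qed

\noindent{\bf Proof of Theorem 1.4.(b).} One implication was proved in Section 2. If $Z\subseteq\bG_p$, then we apply Theorem 1.5 to $D:=\bA\cap Z^\omega$. The safe integers are $D$-safe, and every integer is $D$-safe for the points outside $Z$.\qed

\noindent{\bf Proof of Theorem 1.3.} If (a) fails, then (b) holds by Theorem 1.4 applied to $Z:=\bG_p$. If both hold, then we get a countable Borel coloring of $[\bG_p,\bA]$ by composition. As $\bG\subseteq\bG_p$, this contradicts Theorem 1.1 applied to $[\bG,\bA]$.\qed

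\section{Comparison of the domains.}

There is no largest domain in Theorem 1.3. Indeed, let $p$ be a continuous (resp., Borel) estimator. The proof of Theorem 1.6 gives $\beta\notin\bG_p$. Then $q_j(\alpha):=\max(p_j(\alpha),\beta(j))$ defines an estimator of the same kind, and $\bG_p\cup\{\beta\}\subseteq\bG_q$. We finish by showing that the two parts of Theorem 1.4 describe different families.

\begin{prop} There is a Borel estimator $p$ such that $[\bG_p,\bA]$ is not continuously admissible.
\end{prop}

\noindent{\bf Proof.} Fix an injection $\langle\cdot,\cdot\rangle:\omega^{<\omega}\times\omega\to\omega$. We call $j$ a record of $\beta$ if $\beta(j)>\beta(i)$ for each $i<j$. Let $S$ be the set of unbounded $\beta\in\omega^\omega$ such that, for each record $j$ of $\beta$, there is $k$ with $\beta(j)=\langle\beta|j,k\rangle$. This is a nonempty Borel set.

\pt Two unbounded sequences which eventually agree have the same records from some point on. So $S$ meets each connected component of $\bA$ at most once. The union $Z$ of the components meeting $S$ is Borel, and so is the map $\sigma:Z\to S$ choosing the point of $S$ in the component. We put $p_j(\alpha):=\max(j,\sigma(\alpha)(j))$ if $\alpha\in Z$, and $p_j(\alpha):=j$ otherwise. This is a Borel estimator. Every integer is safe for the points of $S$, so that $Z\subseteq\bG_p$.

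\pt By Theorem 1.4.(a), it is enough to see that $S\not\subseteq\bG_q$ whenever the estimator $q$ is continuous on $Z$. By continuity and invariance, there are $t_j\in\omega^{<\omega}$ and $n_j\in\omega$ such that $q_j(\alpha)=n_j$ if $\alpha\in Z$ and $t_j\subseteq\alpha_{>j}$. We put $j_0:=0$, $j_{r+1}:=j_r+1+|t_{j_r}|$, and
$$\beta:=b_0\,t_{j_0}\,b_1\,t_{j_1}\cdots.$$
Here $b_r$ is chosen inductively, of the form $\langle\beta|j_r,k\rangle$, and greater than $n_{j_{r+1}}$, the terms of $\beta|j_r$ and the terms of $t_{j_r}$. The records of $\beta$ are the $j_r$'s, so that $\beta\in S$. Moreover, $\beta(j_r)>n_{j_{r+1}}=q_{j_{r+1}}(\beta)$ for each $r$. As in the proof of Theorem 1.6, no integer greater than $n_{j_0}$ is safe for $\beta$ with respect to $q$. So $\beta\notin\bG_q$.\qed

For continuous homomorphisms on sets which are not invariant, our results give only a sufficient condition.

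\head{Question.} Is there a version of Theorem 1.5 for continuous homomorphisms?

\section{References.}

\noindent [H-T]\ \ C. S. Hardin and A. D. Taylor, An introduction to infinite hat problems, {\it Math. Intelligencer} 30 (2008), no. 4, 20-25

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers, {\it Adv. Math.} 141 (1999), 1-44

\noindent [K-W]\ \ A. S. Kechris and M. Wolman, Invariant uniformization, arXiv:2405.15111

\noindent [L]\ \ D. Lecomte, A dichotomy characterizing analytic digraphs of uncountable Borel chromatic number in any dimension, {\it Trans. Amer. Math. Soc.} 361 (2009), 4181-4193

\noindent [Ma]\ \ A. S. Marks, A determinacy approach to Borel combinatorics, {\it J. Amer. Math. Soc.} 29 (2016), 579-600

\noindent [Mi]\ \ B. D. Miller, Dichotomy theorems for countably infinite dimensional analytic hypergraphs, {\it Ann. Pure Appl. Logic} 162 (2011), 561-565

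\end{document}
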